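\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Laplace--Carleson embeddings for $p>2$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rydhe's theorem that the Carleson box condition implies boundedness of the Laplace transform from $L^p(\RB_+)$ to $L^q(\CB_+,d\mu)$ when $2<p\le q<\infty$. The proof consists in cutting the function at the height $\lambda t^{-1/p}$, applying the Plancherel theorem to the large part, and integrating in $\lambda$.
\end{abstract}

\section{Introduction}\label{sec:Introduction}

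In what follows, $p'$ is the exponent conjugate to $p$, $\RB_+=(0,\infty)$, and $\mu$ is a positive Borel measure on the half plane $\CB_+=\{x+iy\mid y>0\}$. The Laplace transform of $f\in L^p(\RB_+)$ is the analytic function
\[
\LC f(z)=\int_0^\infty f(t)e^{2\pi itz}\,dt,\quad z\in\CB_+,
\]
and the Carleson box over an interval $I\subset\RB$ is
\[
Q_I=\{x+iy\mid x\in I,\ 0<y\le |I|\}.
\]

Jacob, Partington, and Pott \cite[Section~3]{JPP} studied the boundedness of the \textit{Laplace--Carleson embedding} $\LC\colon L^p(\RB_+)\to L^q(\CB_+,d\mu)$. A necessary condition is that, for some $K<\infty$,
\begin{equation}\label{eq:Box}
\mu(Q_I)\le K|I|^{q/p'}\quad\textnormal{for every interval}\quad I\subset\RB.
\end{equation}
They proved the converse for $p\le 2$ and $p'\le q<\infty$, and also for $1<p\le q<\infty$ if $\mu$ is supported in a sector. For $p>2$, Rydhe \cite[Theorem~1.1]{Rydhe} showed that no assumption on the support is needed. Our purpose is to give a simpler proof of this result.

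\begin{theorem}[Rydhe]\label{theorem:Main}
Let $2<p\le q<\infty$. For every $\mu$ satisfying \eqref{eq:Box}, the Laplace transform is a bounded operator from $L^p(\RB_+)$ to $L^q(\CB_+,d\mu)$.
\end{theorem}

As in \cite{Rydhe}, we first treat the measure $y^{q/p'-2}\,dx\,dy$. This case is \cite[Theorem~1.2]{Rydhe}, and says that $\LC$ takes $L^p(\RB_+)$ into a weighted Bergman space.

\begin{theorem}[Rydhe]\label{theorem:Bergman}
Let $2<p\le q<\infty$. There is a constant $C_p$ such that
\[
\int_0^\infty\int_\RB|\LC f(x+iy)|^q\,y^{q/p'-2}\,dx\,dy\le C_p\|f\|_{L^p(\RB_+)}^q,\quad f\in L^p(\RB_+).
\]
\end{theorem}

The original proof starts from a weighted convolution inequality. Iteration and Stein--Weiss interpolation turn this into the Hardy--Littlewood inequality for the Fourier transform, and Littlewood--Paley theory then places $\hat f$ in a homogeneous Sobolev space of negative order. From there one reaches the Bergman space by an embedding theorem for Triebel--Lizorkin spaces, and the description of these spaces by local means.

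A different line of attack starts from the Hausdorff--Young theorem. In \cite[Section~2.1]{JPPRS} it is combined with Carleson's embedding theorem on each dyadic strip. The resulting sufficient condition asks that the box constants of the strips be summable, whereas \eqref{eq:Box} only makes them bounded. One can avoid this loss by bringing in Hardy's inequality as a further ingredient.

The proof below uses none of these results. It rests on the observation that $L^p(\RB_+)$ lies between the two spaces defined by
\[
t^{1/p}f\in L^2(dt/t)\qquad\textnormal{and}\qquad t^{1/p}f\in L^\infty(dt/t),
\]
and that on each of them the required estimate for $\LC$ is a one-line computation. A single truncation joins the two estimates. Boundary values of $\LC f$ never appear, so we bypass the Sobolev space results of \cite{Rydhe} and do not reprove them.

The individual devices are well known. The identity \eqref{eq:Two} below is the easy half of the Paley--Wiener theorem for Bergman spaces, see \cite{DGM} and \cite[Section~2.1]{JPP}. The truncation comes from the proof of the Marcinkiewicz interpolation theorem, and moving a power weight into the measure before interpolating is familiar from Zygmund's treatment of Paley's theorem \cite[Chapter~XII]{Zygmund}. The step from Theorem~\ref{theorem:Bergman} to Theorem~\ref{theorem:Main} is the usual argument for Carleson measures on Bergman spaces, cf.\ \cite{Luecking}; it is quoted in \cite{Rydhe}, and written out here. Our contribution is the choice of the two endpoint spaces, which we have not seen used for this problem.

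Section~\ref{sec:Preliminaries} fixes the notation and states the two standard facts that we need. The proofs are in Section~\ref{sec:Proofs}.

\section{Preliminaries and notation}\label{sec:Preliminaries}

We fix $2<p\le q<\infty$, and abbreviate the norm of $L^p(\RB_+)$ to $\|\cdot\|_p$. For $z=x+iy\in\CB_+$, put
\[
Tf(z)=y^{1/p'}\LC f(z),\qquad d\nu(z)=\frac{dx\,dy}{y^2}.
\]
The integral in Theorem~\ref{theorem:Bergman} is then $\int_{\CB_+}|Tf|^q\,d\nu$. We also put
\[
a_p=\int_0^\infty s^{-1/p}e^{-2\pi s}\,ds,\qquad b_p=\int_0^\infty s^{-2/p}e^{-4\pi s}\,ds.
\]
Both numbers are finite, since $p>2$.

Besides H\"older's inequality and changes in the order of integration, we use two facts. The first is the Plancherel theorem: if $t\mapsto f(t)e^{-2\pi yt}$ belongs to $L^1(\RB_+)\cap L^2(\RB_+)$, then
\begin{equation}\label{eq:Plancherel}
\int_\RB|\LC f(x+iy)|^2\,dx=\int_0^\infty|f(t)|^2e^{-4\pi yt}\,dt.
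\end{equation}
By H\"older's inequality, this applies to all $f\in L^p(\RB_+)$ and $y>0$. The second follows from the mean value property and H\"older's inequality: if $F$ is analytic on $\CB_+$, then
\begin{equation}\label{eq:MeanValue}
|F(z)|^q\le\frac{4}{\pi y^2}\iint_{|w-z|<y/2}|F(w)|^q\,du\,dv,\quad w=u+iv.
\end{equation}

\section{Proofs of Theorems~\ref{theorem:Main} and \ref{theorem:Bergman}}\label{sec:Proofs}

\begin{lemma}\label{lemma:Endpoints}
If $f\in L^p(\RB_+)$ and $z\in\CB_+$, then
\begin{align}
|Tf(z)|&\le\|f\|_p,\label{eq:Holder}\\
|Tf(z)|&\le a_p\sup_{t>0}t^{1/p}|f(t)|,\label{eq:Infinity}\\
\int_{\CB_+}|Tf|^2\,d\nu&=b_p\int_0^\infty\bigl(t^{1/p}|f(t)|\bigr)^2\,\frac{dt}{t}.\label{eq:Two}
\end{align}
The last two right-hand sides are allowed to be infinite.
\end{lemma}

\begin{proof}
We have $|\LC f(z)|\le\int_0^\infty|f(t)|e^{-2\pi yt}\,dt$. Hence \eqref{eq:Holder} and \eqref{eq:Infinity} follow from
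\[
\int_0^\infty e^{-2\pi p'yt}\,dt\le\frac1y\qquad\textnormal{and}\qquad\int_0^\infty t^{-1/p}e^{-2\pi yt}\,dt=a_py^{-1/p'},
\]
respectively. For \eqref{eq:Two}, multiply \eqref{eq:Plancherel} by $y^{2/p'-2}=y^{-2/p}$, integrate over $y>0$, and use that $\int_0^\infty y^{-2/p}e^{-4\pi yt}\,dy=b_pt^{2/p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Bergman}]
We may assume that $\|f\|_p=1$. Let $g(t)=t^{1/p}|f(t)|$, so that $\int_0^\infty g(t)^p\,\frac{dt}{t}=1$, and define
\[
f_\lambda=f\,\1_{\{a_pg>\lambda\}},\quad\lambda>0.
\]
Applying \eqref{eq:Infinity} to $f-f_\lambda$ gives $|Tf-Tf_\lambda|\le\lambda$ on $\CB_+$. Thus $|Tf_\lambda(z)|\ge\frac12|Tf(z)|$ whenever $0<\lambda<\frac12|Tf(z)|$. Integrating over these values of $\lambda$, we find that
\[
\left(\frac{|Tf(z)|}{2}\right)^p\le\int_0^\infty|Tf_\lambda(z)|^2\,(p-2)\lambda^{p-3}\,d\lambda,\quad z\in\CB_+.
\]
Now integrate with respect to $\nu$. By Tonelli's theorem, and \eqref{eq:Two} applied to $f_\lambda$,
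\begin{align*}
2^{-p}\int_{\CB_+}|Tf|^p\,d\nu
&\le b_p\int_0^\infty g(t)^2\int_0^{a_pg(t)}(p-2)\lambda^{p-3}\,d\lambda\,\frac{dt}{t}\\
&=a_p^{p-2}b_p\int_0^\infty g(t)^p\,\frac{dt}{t}=a_p^{p-2}b_p.
\end{align*}
Finally, $|Tf|\le1$ by \eqref{eq:Holder}, so $|Tf|^q\le|Tf|^p$. The theorem follows, with $C_p=2^pa_p^{p-2}b_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Main}]
For $w=u+iv\in\CB_+$, let $Q(w)$ be the Carleson box over $(u-v,u+v)$. If $|w-z|<y/2$, then $|x-u|<y/2<v<3y/2$. In particular, $z\in Q(w)$ and $4/y^2<9/v^2$. It therefore follows from \eqref{eq:MeanValue} that
\[
|\LC f(z)|^q\le\frac9\pi\int_{\CB_+}\1_{Q(w)}(z)\,|\LC f(w)|^q\,d\nu(w).
\]
By \eqref{eq:Box}, $\mu$ is $\sigma$-finite and $\mu(Q(w))\le K(2v)^{q/p'}$. Integrating in $z$, and using Tonelli's theorem and Theorem~\ref{theorem:Bergman}, we conclude that
\[
\int_{\CB_+}|\LC f|^q\,d\mu
\le\frac9\pi\,2^{q/p'}K\int_{\CB_+}|Tf|^q\,d\nu
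\le\frac9\pi\,2^{q/p'}KC_p\|f\|_p^q.\qedhere
\]
\end{proof}

\begin{remark}
The truncation may be replaced by an appeal to the Riesz--Thorin theorem. The computations behind \eqref{eq:Infinity} and \eqref{eq:Two} show that $h\mapsto T(t^{-1/p}h)$ is bounded from $L^r(\RB_+,dt/t)$ to $L^r(\CB_+,d\nu)$ for $r=\infty$ and $r=2$. It is then bounded for $r=p$, which is the case $q=p$ of Theorem~\ref{theorem:Bergman}. In this form, the argument is an exact parallel of the textbook proof of the Hausdorff--Young theorem.
\end{remark}

\end{document}
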